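\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RN}{\R^{\mathbb N}}
\newcommand{\g}{\mathfrak g}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}[section]

\title{Abelian Lie groups: higher homotopy and classifying theory.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every sequence of countable abelian groups is the sequence of homotopy groups of an abelian Lie group modelled on the Fr\'echet space $\RN$. This determines the homotopy types of second countable abelian Fr\'echet Lie groups. In particular each $K(\Z,n)$ has a model which is a commutative Lie group, and gerbes are classified by smooth principal bundles with commutative structure group.

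\noindent AMS Classification scheme numbers: 22E65, 55P20, 55R35, 53C08
\end{abstract}

\section{Introduction}
Gerbes and string structures have created a demand for smooth groups with prescribed homotopy type \cite{Gaj, NSW}. The basic case is the Eilenberg--Mac Lane space $K(\Z,n)$. For $n=1$ there is the circle, which is both commutative and a manifold. For $n=2$ the standard models have only one of these properties. The projective unitary group of a Hilbert space is a Lie group but is not commutative. The bar construction $B\C^\times$ is commutative, but the smooth structure which Gajer \cite{Gaj} puts on it, and on its iterates, is that of a differentiable space rather than a manifold.

Can one have both? More generally, can an abelian Lie group have any homotopy above degree one? In finite dimensions it cannot, nor can it if it is modelled on a Banach space. Michor and Teichmann \cite{MicTei} extended this to all abelian Lie groups which are regular in the sense of Milnor \cite{Mil}. Without regularity the question has, as far as we know, remained open. We settle it by showing that the homotopy groups of an abelian Fr\'echet Lie group can be arbitrary countable abelian groups (Theorem \ref{th:main}). The model space can always be taken to be the countable product of lines.

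An element of our group is a rapidly converging sequence of real cochains, on larger and larger finite sets, which rapidly approach integral cocycles. To find a chart we have to round a real cochain to a nearly integral cocycle in a smooth way. This is done by joining nearby cocycles with a coherent system of small stable isomorphisms. The last section applies the result to gerbes.

\section{Lie groups modelled on $\RN$}
\label{sec:lie}
Smooth maps, manifolds and Lie groups modelled on Fr\'echet spaces have their usual meaning \cite{Mil, Nee2}. All Lie groups are real and Hausdorff, and $\RN$ has the product topology. For the construction we need only two facts about smoothness. A map into $\RN$ is smooth if its components are. A function on an open subset of $\RN$ is smooth if, near each point, it is a smooth function of finitely many coordinates.

By a {\em coordinate space} we mean a Hausdorff space $X$ with a countable family of continuous real functions, called its coordinates. We do not assume that they generate the topology. A function on $X$ is {\em finitary} if each point has a neighbourhood on which it is a smooth function of finitely many coordinates. A map of coordinate spaces is {\em admissible} if it is continuous and pulls back coordinates to finitary functions. Admissible maps are closed under composition, and {\em isomorphism} will mean an admissible map with admissible inverse. Open subsets and finite products of coordinate spaces are coordinate spaces. By the two facts above, admissible maps between open subsets of $\RN$ are smooth.

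\begin{proposition}
\label{prop:criterion}
Let $H$ be a Hausdorff abelian topological group, made into a coordinate space by a family of continuous homomorphisms $H\to\R$. Suppose that some non-empty open subset of $H$ is isomorphic to an open subset of $\RN$. Then $H$, with its given topology, is a Lie group modelled on $\RN$.
\end{proposition}
\begin{proof}
Addition, negation and translations are admissible because the coordinates are homomorphisms. The translates of the given isomorphism are charts covering $H$. The transition maps, and the group operations read in these charts, are admissible and hence smooth.
\end{proof}

Let $E_1,E_2,\dots$ be finite-dimensional normed spaces. Denote by $s(E)$ the Fr\'echet space of all $t\in\prod E_n$ for which
$$
p_k(t)=\sup_n n^k\|t_n\|<\infty\qquad (k=0,1,2,\dots).
$$
Linear coordinates on the $E_n$ make it a coordinate space. For every $N\geq 2$ we have
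\begin{equation}
\label{eq:test}
p_k(t-t')\leq \max_{n<N} n^k\|t_n-t'_n\|+\frac{p_{k+1}(t)+p_{k+1}(t')}{N}.
\end{equation}
So a map $f$ into $s(E)$ is continuous provided that its components are continuous and each $p_k\circ f$ is locally bounded.

The following is a smooth variant of the Anderson--Kadec theorem \cite{BesPel}.

\begin{proposition}
\label{prop:model}
The coordinate spaces $s(E)\times\RN$ and $\RN$ are isomorphic.
\end{proposition}
\begin{proof}
Let $\chi_n\colon E_n\to[0,\infty)$ be the convolution of $v\mapsto\max(\|v\|-2,0)$ with a smooth probability density supported in the unit ball. It is smooth and convex, vanishes on the unit ball, and satisfies $\chi_n(v)\geq\|v\|-3$. For $k\geq1$ put
$$
m_k(t)=\sum_{n}\chi_n(n^kt_n).
$$
If $p_{k+1}(t)<L$ the terms with $n\geq L$ vanish. So $m_k$ is finitary on $s(E)$.

Let $\Omega_n\subset E_1\times\dots\times E_n\times\R^n$ be the open convex set defined by
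$$
u_k>\sum_{j\leq n}\chi_j(j^kt_j)\qquad (1\leq k\leq n).
$$
Forgetting $t_{n+1}$ and $u_{n+1}$ maps $\Omega_{n+1}$ into $\Omega_n$. This map is onto, as we may take $t_{n+1}=0$ and $u_{n+1}$ large. Let $\Omega\subset\prod E_n\times\RN$ be the inverse limit, with the {\em product} topology and the obvious coordinates. There is an admissible map
$$
\Phi\colon s(E)\times\RN\to\Omega,\qquad \Phi(t,v)=\bigl(t,(m_k(t)+e^{v_k})_k\bigr).
$$

If $(t,u)\in\Omega$ then $\chi_n(n^kt_n)<u_k$ for all $n$ and $k$, and therefore
\begin{equation}
\label{eq:bound}
p_k(t)\leq u_k+3.
\end{equation}
Thus $t\in s(E)$. The sum $m_k(t)$ is then finite, so $u_k>m_k(t)$, and $\Phi$ is bijective. By \eqref{eq:test} and \eqref{eq:bound} the map $\Omega\to s(E)$ is continuous. On the open subset of $\Omega$ where $u_{k+1}+3<L$ only the terms with $n<L$ contribute to $m_k$. Hence $v_k=\log(u_k-m_k(t))$ is finitary on $\Omega$, and $\Phi$ is an isomorphism.

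It remains to straighten $\Omega$. Let $O\subset\R^{a+1}$ be open, convex and non-empty, and let $O'$ be its projection to $\R^a$. A partition of unity gives a smooth section of $O\to O'$. Multiply the vector field $\partial/\partial x_{a+1}$ by a positive function so that it becomes complete on $O$. Flowing from the section gives a diffeomorphism $O'\times\R\to O$ over $O'$. Applying this one coordinate at a time we obtain diffeomorphisms $\Omega_{n+1}\cong\Omega_n\times\R^{a_n}$ over $\Omega_n$, with $a_n\geq1$, starting from the point $\Omega_0$. Their inverse limit is an isomorphism $\Omega\cong\RN$.
\end{proof}

\section{Rounding of lattice systems}
\label{sec:rounding}
We now describe the groups to which these results will be applied.

\begin{definition}
A {\em lattice system} $(E,\Lambda)$ consists of finite-dimensional normed spaces $E_1\subset E_2\subset\cdots$, with isometric inclusions, and discrete subgroups $\Lambda_n\subset E_n$ such that $\Lambda_n\subset\Lambda_{n+1}$. We write $d_n(z)$ for the distance from $z\in E_n$ to $\Lambda_n$. The group $G(E,\Lambda)$ consists of all $z\in\prod E_n$ for which
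$$
|z|_k=\sup_n n^k\bigl(\|z_n-z_{n-1}\|+d_n(z_n)\bigr)<\infty\qquad(k=0,1,2,\dots).
$$
\end{definition}

Here and below, terms of such sequences with index $0$ are zero. We do not require $\Lambda_n$ to span $E_n$.

The functions $|\cdot|_k$ are symmetric and subadditive and make $G=G(E,\Lambda)$ a metrisable abelian topological group. Since $\|z_n\|\leq n|z|_0$, linear coordinates on the $E_n$ are continuous homomorphisms on $G$, and we take them as its coordinates. A Cauchy sequence converges in each $E_n$, and then in $G$ because $|\cdot|_k$ is lower semicontinuous on $\prod E_n$. So $G$ is complete. It is also separable. Indeed, replacing every $z_n$ with $n\geq N$ by a point of $\Lambda_N$ nearest to $z_N$ gives elements which tend to $z$ as $N\to\infty$.

The analogue of \eqref{eq:test} holds for $G$. So a map $f$ into $G$ is continuous if its components are continuous and each $|f|_k$ is locally bounded.

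\begin{definition}
\label{def:rounding}
A {\em rounding} of $(E,\Lambda)$ is a sequence of smooth maps $r_n\colon E_n\to E_{n+1}$ such that
\begin{align}
\|r_n(z)-z\|&\leq n\,(d_n(z)+8^{-n}),\label{eq:r1}\\
d_{n+1}(r_n(z))&\leq 8^{-n}(1+d_n(z))\label{eq:r2}
\end{align}
whenever $d_n(z)\leq1/n$. It is {\em global} if these inequalities hold for all $z\in E_n$.
\end{definition}

\begin{proposition}
\label{prop:chart}
If $(E,\Lambda)$ has a rounding then an open subset of $G(E,\Lambda)$ is isomorphic to
$W=\{t\in s(E): p_1(t)<1/2\}$. If the rounding is global then $G(E,\Lambda)$ is isomorphic, as a coordinate space, to $s(E)$.
\end{proposition}
\begin{proof}
Define a bijection $T$ of $\prod E_n$ by $T(z)=t$, where
$$
t_1=z_1,\qquad t_{n+1}=z_{n+1}-r_n(z_n).
$$
Each component of $T$ and of $T^{-1}$ is a smooth function of finitely many coordinates.

First we show that $T$ maps $G$ continuously into $s(E)$. Suppose that $|z|_{k+2}<L$. For $n\geq L$ we have $d_n(z_n)\leq1/n$, so \eqref{eq:r1} gives
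$$
\|t_{n+1}\|\leq\|z_{n+1}-z_n\|+n\,(d_n(z_n)+8^{-n}).
$$
This bounds $(n+1)^k\|t_{n+1}\|$ in terms of $k$ and $L$. The finitely many remaining components are continuous. So $p_k\circ T$ is finite and locally bounded on $G$.

Conversely let $t\in W$, or let $t\in s(E)$ be arbitrary if the rounding is global, and put $z=T^{-1}(t)$. We have $d_1(z_1)\leq\|t_1\|$ and, whenever \eqref{eq:r2} applies to $z_n$,
\begin{equation}
\label{eq:step}
d_{n+1}(z_{n+1})\leq\|t_{n+1}\|+8^{-n}(1+d_n(z_n)).
\end{equation}
For $t\in W$ induction gives $d_n(z_n)\leq1/n$, because $4(n+1)\leq8^n$. So in both cases \eqref{eq:r1} and \eqref{eq:step} are available for every $n$. A second induction gives $d_n(z_n)\leq M=\max(1,2p_0(t))$. Therefore
\begin{align*}
d_{n+1}(z_{n+1})&\leq\|t_{n+1}\|+2M8^{-n},\\
\|z_{n+1}-z_n\|&\leq\|t_{n+1}\|+n\,(d_n(z_n)+8^{-n}).
\end{align*}
It follows that $|z|_k\leq c_k(1+p_{k+1}(t))$ for a constant $c_k$. Hence $T^{-1}$ maps $W$, or all of $s(E)$ in the global case, continuously into $G$. The set $T^{-1}(W)$ is open in $G$ by the first part.
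\end{proof}

As $W\times\RN$ is open in $s(E)\times\RN$, Propositions \ref{prop:criterion}, \ref{prop:model} and \ref{prop:chart} combine to give

\begin{theorem}
\label{th:lie}
If $(E,\Lambda)$ has a rounding then $G(E,\Lambda)$ is locally contractible and $G(E,\Lambda)\times\RN$ is a second countable abelian Lie group modelled on $\RN$. If the rounding is global then $G(E,\Lambda)$ is contractible.
\end{theorem}

\subsection{Related constructions}
Functions which depend locally on finitely many coordinates are a standard tool on $c_0$, going back to Kuiper's smooth norm; see \cite{BonFra}. Proposition \ref{prop:model} is included as a tool and we claim no priority for it. The substitution $t_{n+1}=z_{n+1}-r_n(z_n)$ is adapted from Toru\'nczyk's proof that absolute retracts are factors of normed spaces \cite{Tor}.

The lattice systems below discretise the step function constructions of Hartman and Mycielski \cite{HarMyc} and Segal \cite{Seg}, which give topological abelian group models for $K(\Z,n)$.

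\section{Cocycles and stable isomorphisms}
\label{sec:cocycles}
Let $F=\bigcup_n\Z^n$ be the free abelian group of countable rank and let $\Gamma$ be a subgroup. Give $\R^n$ the $\ell^1$ norm. For a non-empty finite set $Y$ and $p\geq-1$ let $C^p_n(Y)$ be the space of maps $c\colon Y^{p+1}\to\R^n$. The norm $\|c\|$ is the {\em mean} of the norms of the values of $c$. In particular $C^{-1}_n(Y)=\R^n$. The coboundary
$$
(\delta c)(y_0,\dots,y_{p+1})=\sum_k(-1)^kc(y_0,\dots,\widehat{y_k},\dots,y_{p+1})
$$
satisfies $\delta^2=0$ and $\|\delta c\|\leq(p+2)\|c\|$.

A cochain is {\em integral} if its values lie in $\Z^n$. We write $c\equiv c'$ if $c-c'$ has values in $\Gamma$. We will use two discrete subgroups of $C^p_n(Y)$:
$$
C^p_n(Y,\Gamma)=\{c\text{ integral}: c\equiv0\},\qquad
Z^p_n(Y,\Gamma)=\{c\text{ integral}:\delta c\equiv0\}.
$$
The second consists of the integral lifts of cocycles with values in $F/\Gamma$. Pulling back along a projection $Y\times S\to Y$ and including $\R^n$ in $\R^{n+1}$ are isometries. They commute with $\delta$ and respect these subgroups, and we treat them as inclusions.

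We begin with the well-known averaging estimate for a simplex \cite{MesWal}.

\begin{proposition}
\label{prop:fill}
If $p\geq0$ and $c\in Z^p_n(Y,\Gamma)$ then there is an integral $b\in C^{p-1}_n(Y)$ with $\delta b\equiv c$ and $\|b\|\leq\|c\|$.
\end{proposition}
\begin{proof}
Let $\iota_y$ denote substitution of $y$ for the first variable. Then $c=\delta\iota_yc+\iota_y\delta c\equiv\delta\iota_yc$ for every $y\in Y$. The mean of $\|\iota_yc\|$ over $y$ is $\|c\|$.
\end{proof}

\subsection{Small stable isomorphisms}
Call a cocycle on the disjoint union $Y\sqcup Y$ a stable isomorphism between its restrictions to the two copies of $Y$. We need to join a whole family of nearby cocycles in this way. What matters is that the bounds depend neither on $Y$ nor on the size of the family.

Let $K$ be a simplicial complex and suppose that $a_i\in Z^p_n(Y,\Gamma)$ is given for each vertex $i$, where $p\geq0$. A {\em tuple} will mean a finite sequence $\mathbf i$ of vertices of a single simplex, with repetitions allowed. Let $\Delta(\mathbf i)$ be the largest of the distances $\|a_i-a_j\|$ for $i,j$ in $\mathbf i$. Put $\kappa_p=(p+2)!$.

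\begin{proposition}
\label{prop:stable}
Suppose that $\Delta(\mathbf i)<1/\kappa_p$ for every tuple. Then there are integral cochains $h_{\mathbf i}\in C^p_n(Y)$, indexed by the tuples $\mathbf i=(i_0,\dots,i_p)$, such that
$\|h_{\mathbf i}-a_{i_0}\|\leq\kappa_p\Delta(\mathbf i)$ and
\begin{equation}
\label{eq:cocycle}
\sum_{k=0}^{p+1}(-1)^k\,h_{i_0\dots\widehat{i_k}\dots i_{p+1}}(y_0,\dots,\widehat{y_k},\dots,y_{p+1})\in\Gamma
\end{equation}
for every tuple $(i_0,\dots,i_{p+1})$ and all $y_0,\dots,y_{p+1}\in Y$.
\end{proposition}
\begin{proof}
We run the usual zig-zag in a double complex, keeping track of norms. Let $\partial$ be the alternating sum over omitted indices; it commutes with $\delta$. Put $b^0_i=a_i$. For $1\leq q\leq p+1$ we construct integral cochains $b^q_{i_0\dots i_q}\in C^{p-q}_n(Y)$ with
\begin{equation}
\label{eq:zigzag}
\partial b^{q-1}+(-1)^q\delta b^q\equiv0,\qquad \|b^q_{\mathbf i}\|\leq(q+1)!\,\Delta(\mathbf i).
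\end{equation}
Suppose that $b^{q-1}$ has been found. Then $\delta\partial b^{q-1}\equiv0$. For $q=1$ this holds because $\delta a_i\equiv0$, and for $q>1$ because $\partial\delta b^{q-1}\equiv\pm\partial^2b^{q-2}$. Also $\|(\partial b^{q-1})_{\mathbf i}\|\leq(q+1)!\,\Delta(\mathbf i)$. For $q=1$ this follows from the definition of $\Delta$, and for $q>1$ there are $q+1$ terms, each of norm at most $q!\,\Delta(\mathbf i)$. Proposition \ref{prop:fill} now supplies $b^q$.

The last cochain $b^{p+1}_{\mathbf i}$ is an element of $\Z^n$ of norm less than one. It is therefore zero, and $\partial b^p\equiv0$. Define
$$
h_{i_0\dots i_p}(y_0,\dots,y_p)=\sum_{q=0}^pb^q_{i_0\dots i_q}(y_q,\dots,y_p).
$$
The estimate follows from $\sum_{q=1}^p(q+1)!\leq\kappa_p$. The formula for $h$ is the Alexander--Whitney map applied to $\sum_{q\leq p} b^q$. This is a cochain map, by the Leibniz rule for cup products. So the left side of \eqref{eq:cocycle} is a value of the image of
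$$
\sum_{q=0}^p\bigl(\partial b^q+(-1)^q\delta b^q\bigr)
=\delta b^0+\sum_{q=1}^p\bigl(\partial b^{q-1}+(-1)^q\delta b^q\bigr)+\partial b^p .
$$
Every term on the right has values in $\Gamma$.
\end{proof}

\subsection{Rounding of cocycles}
Fix $n$, $p\geq0$ and $\Gamma$. We treat two cases together. In case (a) let $L(Y)=Z^p_n(Y,\Gamma)$, and in case (b) let $L(Y)=C^p_n(Y,\Gamma)$. Write $d$ for the distance to $L$ and $[N]=\{1,\dots,N\}$. Let $Q\subset C^p_n(Y)$ be the set where $d\leq1/(4\kappa_p)$ in case (a), and the whole space in case (b).

\begin{proposition}
\label{prop:round}
Given $Y$ and $0<\epsilon<1$, for every sufficiently large $N$ there is a smooth map $r\colon C^p_n(Y)\to C^p_n(Y\times[N])$ such that, for all $z\in Q$,
$$
\|r(z)-z\|\leq4\kappa_p(d(z)+\epsilon),\qquad d(r(z))\leq\epsilon(1+d(z)).
$$
\end{proposition}
\begin{proof}
Take a locally finite linear triangulation of $C^p_n(Y)$ by simplices of diameter at most $\mu=\epsilon/(16\kappa_p)$. Number its vertices $1,2,\dots$ and let $\lambda_i$ be the barycentric coordinates. The {\em carrier} of $z$ is the simplex spanned by the vertices with $\lambda_i(z)>0$. It has at most $D=1+\dim C^p_n(Y)$ vertices. Let $a_i$ be a point of $L(Y)$ nearest to the $i$th vertex. For $i$ in the carrier of $z$ we have $\|a_i-z\|\leq d(z)+2\mu$.

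Let $K$ consist of the carriers of points of $Q$ and their faces. In case (a) a tuple in the carrier of $z\in Q$ has $\Delta\leq2d(z)+4\mu<1/\kappa_p$, and we take the cochains $h_{\mathbf i}$ of Proposition \ref{prop:stable}. In case (b) we put $h_{\mathbf i}=a_{i_0}$. In both cases, for $\mathbf i$ in the carrier of $z\in Q$,
\begin{equation}
\label{eq:near}
\|h_{\mathbf i}-z\|\leq(2\kappa_p+1)(d(z)+2\mu)\leq3\kappa_p(d(z)+\epsilon).
\end{equation}

For $z\in Q$ and $s\in[N]$ let $i_z(s)$ be the least $i$ with $\lambda_1(z)+\dots+\lambda_i(z)\geq s/N$. It is a vertex of the carrier of $z$. Define
$$
\sigma(z)\bigl((y_0,s_0),\dots,(y_p,s_p)\bigr)=h_{i_z(s_0)\dots i_z(s_p)}(y_0,\dots,y_p).
$$
Then $\sigma(z)\in L(Y\times[N])$; in case (a) this is \eqref{eq:cocycle}. Averaging \eqref{eq:near} over $s_0,\dots,s_p$ gives
\begin{equation}
\label{eq:sigma}
\|\sigma(z)-z\|\leq3\kappa_p(d(z)+\epsilon).
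\end{equation}

The map $\sigma$ is not continuous, but its jumps are small. The partial sums of the $\lambda_i(z)$ take at most $D$ positive values. If $s/N$ is not one of them then $i_{z'}(s)=i_z(s)$ for $z'$ near $z$. So $z\in Q$ has an open neighbourhood $O_z$, of radius at most one, such that $i_z$ and $i_{z'}$ differ at no more than $D$ points when $z'\in O_z\cap Q$. The corresponding tuples $\mathbf i$, $\mathbf i'$ then differ for a proportion at most $(p+1)D/N$ of the $(s_0,\dots,s_p)$. When they differ, \eqref{eq:near} gives
$$
\|h_{\mathbf i}-h_{\mathbf i'}\|\leq3\kappa_p(2d(z')+3)+1\leq10\kappa_p(1+d(z')).
$$
Hence for $N\geq10\kappa_p(p+1)D/\epsilon$ we have
$$
\|\sigma(z)-\sigma(z')\|\leq\epsilon(1+d(z'))\qquad(z'\in O_z\cap Q).
$$

Choose a smooth partition of unity subordinate to the sets $O_z$ and the complement of $Q$. Use it to patch the constant maps $\sigma(z)$ on $O_z$ and $0$ on the complement of $Q$ into a smooth map $r$. By convexity $\|r(z')-\sigma(z')\|\leq\epsilon(1+d(z'))$ for $z'\in Q$. This gives the second inequality, and together with \eqref{eq:sigma} it gives the first.
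\end{proof}

\section{Homotopy groups of abelian Lie groups}
\label{sec:homotopy}
We can now prove

\begin{theorem}
\label{th:main}
Let $A_0,A_1,A_2,\dots$ be countable abelian groups. There is a second countable abelian Lie group $H$, modelled on $\RN$, with $\pi_j(H)\cong A_j$ for every $j\geq0$.
\end{theorem}

First we define the group. Write $A_j=F/\Gamma_j$ and let
$$
J_n=\{j\geq0:4\kappa_j\leq n\}.
$$
These finite sets increase with $n$ and exhaust the non-negative integers. Note that $j+1\leq n$ for $j\in J_n$.

Let $Y_1$ be a point and let $Y_{n+1}=Y_n\times[N_n]$. We choose $N_n$ so large that Proposition \ref{prop:round} holds, with $\epsilon=8^{-n}/(2n)$, for each of the finitely many subgroups
$$
Z^p_n(Y_n,\Gamma_j),\quad C^p_n(Y_n,\Gamma_j),\quad C^p_n(Y_n,F)\qquad(j\in J_n,\ 0\leq p\leq j).
$$
Direct sums are given the sum of the norms, so distances to direct sums of subgroups also add.

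For $m\geq0$ let $G_m$ be the group of the lattice system
\begin{equation}
\label{eq:G}
\bigoplus_{j\in J_n,\ j\geq m}Z^{j-m}_n(Y_n,\Gamma_j)\ \subset\bigoplus_{j\in J_n,\ j\geq m}C^{j-m}_n(Y_n).
\end{equation}
It is a product $G_m=D_m\times G_m^+$, where $D_m$ comes from the summand $j=m$ and $G_m^+$ from the summands $j>m$. Let $P_m$ be the group of the lattice system whose $n$th term is the sum, over $j\in J_n$ with $j>m$, of
\begin{equation}
\label{eq:P}
C^{j-m-1}_n(Y_n,F)\oplus C^{j-m}_n(Y_n,\Gamma_j)\ \subset\ C^{j-m-1}_n(Y_n)\oplus C^{j-m}_n(Y_n).
\end{equation}

At level $n$ each of these systems has at most $2n$ summands, and every degree $p$ which occurs satisfies $4\kappa_p\leq n$. So the direct sum of the maps of Proposition \ref{prop:round} satisfies \eqref{eq:r1} and \eqref{eq:r2}. For \eqref{eq:G} this is so when $d_n(z)\leq1/n$, and for \eqref{eq:P} it is so for all $z$. By Theorem \ref{th:lie} each $G_m$ is locally contractible, each $P_m$ is contractible, and
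$$
H=G_0\times\RN
$$
is a second countable abelian Lie group modelled on $\RN$.

Its homotopy groups are computed by the following two propositions.

\begin{proposition}
\label{prop:zero}
The path components of $D_m$ are contractible, and $\pi_0(D_m)\cong A_m$.
\end{proposition}

\begin{proposition}
\label{prop:sequence}
There is a surjective homomorphism $\phi\colon P_m\to G_m^+$ which is a Serre fibration and whose kernel is isomorphic to $G_{m+1}$ as a topological group.
\end{proposition}

Granting these, $G_m^+$ is path connected, so $\pi_0(G_m)\cong A_m$. For $k\geq1$ the homotopy sequence of $\phi$ gives $\pi_k(G_m)=\pi_k(G_m^+)\cong\pi_{k-1}(G_{m+1})$. Hence
$$
\pi_j(H)=\pi_j(G_0)\cong\pi_0(G_j)\cong A_j,
$$
which is Theorem \ref{th:main}. We turn to the two proofs.

\begin{proof}[Proof of Proposition \ref{prop:zero}]
An element of $Z^0_n(Y_n,\Gamma_m)$ is an integral function which is constant modulo $\Gamma_m$, so it has a class in $A_m$. Two such functions at distance less than one agree at some point, and so have the same class.

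For $z\in D_m$ choose lattice points $a_n$ with $\|a_n-z_n\|\to0$. Their class is eventually constant and does not depend on the choice. This defines a homomorphism $\gamma\colon D_m\to A_m$. Eventually constant sequences show that $\gamma$ is onto.

The kernel of $\gamma$ is the group $D'$ of the system obtained by replacing $Z^0_n(Y_n,\Gamma_m)$ with $C^0_n(Y_n,\Gamma_m)$. That system has a global rounding, so $D'$ is contractible. Suppose that $z\in D_m$ has $|z|_0<1/3$, and take $a_n$ nearest to $z_n$. Then $\|a_n-a_{n-1}\|<1$ for all $n\geq 1$, so every $a_n$ has class zero. Thus $z\in D'$, and $|z|_k$ has the same value in the two systems. As $|\cdot|_k$ is never smaller for $D'$ than for $D_m$, it follows that $D'$ is an open subgroup of $D_m$ and carries the induced topology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sequence}]
On each summand put
$$
\phi(b,e)=\delta b-e,\qquad \psi(b)=(b,\delta b).
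$$
These linear maps commute with the inclusions and take lattice points to lattice points. At level $n$ their norms are at most $n$ and $n+1$. So they induce continuous homomorphisms
$$
G_{m+1}\overset{\psi}{\longrightarrow}P_m\overset{\phi}{\longrightarrow}G_m^+,\qquad \phi\psi=0.
$$

First we show that $\phi$ is onto and open. Given $z\in G_m^+$, let $a_n$ be a lattice point nearest to $z_n$ and put $c_n=a_n-a_{n-1}$. Then
$$
\|c_n\|\leq\|z_n-z_{n-1}\|+d_n(z_n)+d_{n-1}(z_{n-1}).
$$
Apply Proposition \ref{prop:fill} to each summand of $c_n$, obtaining $b_n$. The lattice point $u_n=(b_n,\delta b_n-c_n)$ satisfies $\phi(u_n)=c_n$ and $\|u_n\|\leq(n+2)\|c_n\|$. Let
$$
w_n=u_1+\dots+u_n+(0,a_n-z_n).
$$
Then $\phi(w_n)=z_n$, and
$$
d_n(w_n)\leq d_n(z_n),\qquad\|w_n-w_{n-1}\|\leq\|u_n\|+d_n(z_n)+d_{n-1}(z_{n-1}).
$$
So $w\in P_m$, and each $|w|_k$ is bounded by a fixed multiple of $|z|_{k+1}$. This proves both assertions.

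Next let $w\in\ker\phi$, so that $w_n=(x_n,\delta x_n)$ for some $x_n$. Let $(b,e)$ be a lattice point nearest to $w_n$. The lattice point $\delta b-e=\phi((b,e)-w_n)$ has norm at most $n\,d_n(w_n)$. By Proposition \ref{prop:fill} there is an integral $b'$ with $\delta b'\equiv\delta b$ in each summand and $\|b'\|\leq n\,d_n(w_n)$. Now $b-b'$ is a lattice point for $G_{m+1}$, so
$$
d_n(x_n)\leq(n+1)\,d_n(w_n).
$$
Hence $x\in G_{m+1}$ and $|x|_k\leq2|w|_{k+1}$. So $\psi$ is a homeomorphism onto $\ker\phi$.

Finally we use Michael's selection theorem \cite[Theorem 1.2]{Mic}, in the following form. Let $X$ be a $k$-dimensional cube. Consider a lower semicontinuous map from $X$ to a family of non-empty closed subsets of a complete metric space, the family being equi-locally $(k-1)$-connected. Then the map has a continuous selection near each point of $X$.

Given a continuous $f\colon X\to G_m^+$, apply this to $x\mapsto\phi^{-1}(f(x))$. It is lower semicontinuous because $\phi$ is open. Its values are translates of the locally contractible closed subgroup $\ker\phi$, so they are equi-locally connected in every dimension. Thus $f^*P_m\to X$ has local sections and is a locally trivial principal bundle. As $X$ is a cube this bundle is trivial, which gives the homotopy lifting property for cubes.
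\end{proof}

Conversely, a second countable Fr\'echet Lie group is metrisable, and so is an absolute neighbourhood retract with the homotopy type of a countable CW complex \cite{Pal}. Its homotopy groups are therefore countable. By Moore's theorem \cite[Theorem 24.5]{May} a topological abelian group is weakly equivalent to the product of the Eilenberg--Mac Lane spaces of its homotopy groups. We conclude:

\begin{theorem}
\label{th:types}
A CW complex is homotopy equivalent to a second countable abelian Fr\'echet Lie group if and only if it is weakly equivalent to $\prod_{j\geq0}K(A_j,j)$ for some countable abelian groups $A_j$.
\end{theorem}

\begin{note}
By \cite{MicTei} a connected regular abelian Lie group is the quotient of its Lie algebra by a discrete subgroup. So $H$ is not regular if $A_j\neq0$ for some $j\geq2$, and this cannot be avoided. We make no claim of priority for non-regularity itself.
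\end{note}

\section{Classifying theory for gerbes}
For $n\geq1$ let $K_n$ be the group of Theorem \ref{th:main} with $A_n=\Z$ and all other $A_j$ zero. Because $K_n$ is commutative, the isomorphism classes of principal $K_n$ bundles form a group under the contracted product.

\begin{theorem}
\label{th:bundles}
Let $M$ be a finite-dimensional paracompact manifold. The group of isomorphism classes of smooth principal $K_n$ bundles over $M$ is naturally isomorphic to $H^{n+1}(M,\Z)$.
\end{theorem}
\begin{proof}
M\"uller and Wockel \cite{MulWoc} show that, for any Lie group modelled on a locally convex space, smooth and continuous principal bundles over $M$ have the same isomorphism classes. Over a space of CW type, numerable $K_n$ bundles are classified by maps to $BK_n$, which is weakly equivalent to $K(\Z,n+1)$. The contracted product thus becomes a natural binary operation on $H^{n+1}(-,\Z)$ with unit zero. It is addition, because $H^{n+1}$ of $K(\Z,n+1)\times K(\Z,n+1)$ is freely generated by the two fundamental classes.
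\end{proof}

Murray and Stevenson \cite{MurSte} proved that the Dixmier--Douady class identifies bundle gerbes on $M$, up to stable isomorphism, with $H^3(M,\Z)$, and this class is additive \cite{Mur}. So bundle gerbes up to stable isomorphism correspond to smooth principal $K_2$ bundles, and their product corresponds to the contracted product.

\subsection{Central extensions}
The topological group $B\C^\times$ is the quotient of a contractible abelian group by $\C^\times$ \cite{Gaj}. This feature cannot be kept in any commutative Fr\'echet Lie group model, as the standard period argument \cite{Nee1} shows.

\begin{proposition}
Let $G$ be an abelian Fr\'echet Lie group and let $\hat G\to G$ be a central extension of Lie groups by $\C^\times$ which is a smooth principal bundle. Then the boundary map $\pi_2(G)\to\pi_1(\C^\times)$ is zero.
\end{proposition}
\begin{proof}
A continuous linear projection of the Lie algebra of $\hat G$ onto $\C$ defines a left invariant connection. Its curvature is $\omega(\theta,\theta)$, where $\theta$ is the Maurer--Cartan form of $G$ and $\omega$ is a continuous alternating form on the Lie algebra $\g$ of $G$. As $G$ is abelian, $\theta$ is closed. Represent a class in $\pi_2(G)$ by a smooth map $f\colon S^2\to G$. Then $f^*\theta=d\xi$ for some $\xi\colon S^2\to\g$. The curvature pulls back to the exact form $\omega(d\xi,d\xi)$, so $f^*\hat G$ has Chern number zero.
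\end{proof}

\end{document}
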